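# Tyler's and Maronna's weights: a sharp radial expansion without small-ball assumptions or KLS factors

Claude

*Autonomous unpublished manuscript*

## 1. Setting and previous results

Let $x_i=\Sigma^{1/2}y_i$ for $i\le n$, where $\Sigma\succ0$ and the $y_i$ are independent copies of $Y\in\mathbb R^p$ with $\mathbb EYY^\top=I$. Put $\gamma=p/n$ and $\tau=\operatorname{tr}\Sigma/p$. Let $u>0$ be nonincreasing, with $\phi(d)=du(d)$ nondecreasing. We study positive definite solutions of
$$\hat\Sigma=\frac1{1+\lambda}\Big(\frac1n\sum_iw_ix_ix_i^\top+\lambda I\Big),\qquad w_i=u\big(x_i^\top\hat\Sigma^{-1}x_i/p\big).\tag1$$

Fix $\delta\in(0,1)$. The source paper, by Romanov, Kur and Nadler [RKN], treats four cases.

- **(T)** $\lambda=0$, $u(d)=1/d$, $\operatorname{tr}\hat\Sigma=p$, and $\gamma\le1-\delta$.
- **(M)** $\lambda=0$, $u$ is bounded, and $\gamma\le1-\delta$. Also $\phi(d_*)=1$ for some $d_*$ near which $\phi$ has a Lipschitz inverse.
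- **(MR)** $\lambda>0$, $u$ is bounded, $\gamma,\|\Sigma\|\le1/\delta$, and $\tau\ge\delta$.
- **(TR)** $\lambda>0$, $u(d)=1/d$, $\gamma\le(1-\delta)(1+\lambda)$, and $\|\Sigma\|,\ p^{-1}\operatorname{tr}\Sigma^{-1}\le1/\delta$.

Consider three classes of centred $Y$.

- **[SG]** The coordinates are independent and $K$-sub-Gaussian.
- **[CCP]** Every convex 1-Lipschitz function of $Y$ is $K$-sub-Gaussian about its mean.
- **[LC]** $Y$ is log-concave.

For fixed $\gamma$, [RKN] show that the estimator exists uniquely, with all weights within $\epsilon$ of a constant, outside an event of at most the following probability.

| | [SG] with bounded densities, or [CCP] with a small-ball bound | [LC] |
|---|---|---|
| (T) | $Cn^2e^{-c\min(n\epsilon^2,\sqrt n)}$ | $Cn^2e^{-c\Psi_p\min(\sqrt n\epsilon,\,n^{1/4})}$ |
| (M), (MR), (TR) | $Cn^2e^{-cn\epsilon^2}$ | $Cn^2e^{-c\Psi_p\sqrt n\epsilon}$ |

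Here $\Psi_p$ is the Kannan–Lovász–Simonovits (KLS) Cheeger constant. They ask whether the small-ball assumption can be removed.

The other relevant results that I know are these.

- Zhang, Cheng and Singer (2016) stated the bound $Cne^{-cn\epsilon^2}$ for Gaussian data in (T). [RKN] found a gap in the proof and recovered the weaker bound above.
- Couillet, Pascal and Silverstein (2014, 2015) obtained asymptotic results for (M), for independent coordinates with more than eight moments and for elliptical-type data. Louart and Couillet treated regularized estimators under concentration assumptions.
- Franks and Moitra (2020), improved by Lau and Ramachandran (2025), studied (T) for elliptical data. The optimal operator-norm error $O(\sqrt{p/n})$, for $n\ge Cp$, controls the radially normalized weights to the same order.
- Klartag (2023) proved $\Psi_p\ge c/\sqrt{\log p}$. Klartag and Lehec (2025) proved the thin-shell variance conjecture.

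I cite from memory and cannot check the newest preprints, particularly on KLS. Apart from the removal of $\Psi_p$ itself, every improvement below persists even if [RKN] are granted the full KLS conjecture.

## 2. New results

Define
$$H(d)=\frac{d}{1-\gamma\phi(d)/(1+\lambda)},\qquad A(d)=(1+\lambda)\Sigma\big(\phi(d)\Sigma+\lambda H(d)I\big)^{-1}.$$
On the interval where its denominator is positive, $H$ is an increasing bijection onto $(0,\infty)$.

In (T), put $d_*=\tau$. For $\lambda>0$, let $d_*$ be the unique root of $\operatorname{tr}A(d)=p$ (see Section 3). Set $A_*=A(d_*)$, $H_*=H(d_*)$, $w_*=u(d_*)$, and
$$r=\frac{Y^\top A_*Y}{p},\qquad D(r)=H^{-1}(rH_*),\qquad \omega=\max\Big\{|r-1|,\ \Big|\frac{|Y|^2}p-1\Big|\Big\}.$$
Write $r_i,\omega_i$ for the values at $y_i$. When $\lambda=0$ we have $A_*=I$, so $r_i=|y_i|^2/p$.

The general theorem assumes that, for some $\sigma\ge1$,
$$\operatorname{Var}(Y^\top AY)\le\sigma^2p\|A\|^2\quad\text{for all symmetric }A.\tag V$$
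It also assumes one of the following two bounds for all unit vectors $v$.

- **(E$_\alpha$)**, with $0<\alpha\le2$: $\|\langle Y,v\rangle\|_{L^k}\le Kk^{1/\alpha}$ for all $k\ge2$. Put $\pi(\epsilon)=\exp(-c\min\{n\epsilon^2,(n\epsilon)^{\alpha/2}\})$.
- **(P$_q$)**, with $q>4$: $\|\langle Y,v\rangle\|_{L^q}\le K$. Put $\pi(\epsilon)=e^{-cn\epsilon^2}+n(n\epsilon)^{-q/2}$.

The positive constants $c,C,t_0$ depend only on $\delta,\lambda,u,K$ and $\alpha$ or $q$. Finally, let
$$\epsilon_*=\|\omega\|_{L^2}+\frac{\sigma\sqrt p}{n}+\frac1{\sqrt n}\ \le\ \frac{C\sigma}{\sqrt p}.$$

**Theorem 1 (radial expansion).** Assume (V) with $\sigma^2\le cp$, and either (E$_\alpha$) or (P$_q$). Let $C\epsilon_*\le\epsilon\le c$. In all four cases, with probability at least
$$1-Cn\pi(\epsilon)-n\mathbb P(\omega>t_0),$$
the estimator exists, is unique, and satisfies
$$\max_i\Big|\frac{w_i}{u(D(r_i))}-1\Big|\le\epsilon.$$
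In (T), this says $\max_i\big|\tau w_i|y_i|^2/p-1\big|\le\epsilon$.

**Theorem 2.** For $0<\epsilon\le1$, let $\mathcal E_\epsilon$ be the event that the estimator exists uniquely and $\max_i|w_i/w_*-1|\le\epsilon$. In all four cases:

- **(a)** Under [SG] or [CCP], with no density or small-ball assumption, $\mathbb P(\mathcal E_\epsilon^c)\le Cne^{-cp\epsilon^2}$.
- **(b)** Under [LC], $\mathbb P(\mathcal E_\epsilon^c)\le Cne^{-c\sqrt p\,\epsilon}$.
- **(c)** If $\gamma\ge\delta$, then in all three classes the conclusion of Theorem 1 holds with $\epsilon=C\sqrt{\log n/n}$, with probability at least $1-Cn^{-10}$. In (T) with $\tau=1$, with the same probability,
$$\|\hat\Sigma-\Sigma\|_{\max}\le C\max_k\Sigma_{kk}\sqrt{\log n/n}.$$

**Theorem 3 (sharpness).** Consider (T) with Gaussian $Y$.

- **(a)** For $\epsilon\le1/4$, $\mathbb P(\mathcal E_\epsilon^c)\ge c\min\{1,ne^{-Cp\epsilon^2}\}$.
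- **(b)** If $p/n\to\gamma_0\in(0,1)$, then $\max_i|\tau w_ir_i-1|\ge c(\gamma_0)\sqrt{\log n/n}$ with probability tending to one.

### What is improved

1. Theorem 2(a) answers the small-ball question of [RKN] and covers discrete data.
2. The caps $\sqrt n$ and $n^{1/4}$ in Tyler's case disappear. This proves the bound stated by Zhang, Cheng and Singer, in much greater generality and with a matching lower bound.
3. The KLS factor disappears for all four estimators.
4. Theorem 1 identifies each weight up to a remainder of optimal order. For log-concave data, this improves the entrywise error from $\|\Sigma\|\log p/(\Psi_p\sqrt n)$ to the Gaussian rate. Inserting KLS into [RKN] would not give that rate.
5. The constants are uniform as $\gamma\to0$. For elliptical data in (T), take $Y$ uniform on $\sqrt p\,\mathbb S^{p-1}$, so that $\omega=0$. For $p\ge C$, the remainder is $O(\sqrt{\log n/n})$ for every $n\ge p/(1-\delta)$.
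6. Finitely many moments suffice. Suppose $\lambda=0$, $\gamma\ge\delta$, and the coordinates are independent and centred with bounded eighth moments. Then $\sigma\le C$ and $\mathbb E\omega^4\le C/p^2$, so the remainder is $O(\sqrt{\log n/n})$ with probability $1-O(\log^{-2}n)$.

For $\lambda>0$, the centre $w_*$ is defined directly from $\Sigma$, whereas [RKN] define theirs through an expected random resolvent.

### Method and credit

[RKN] condition on the other samples and use concentration of a quadratic form in $y_i$. Here we condition on $y_i$ and use the randomness of the other samples. The other main steps are an $\ell_\infty$ stability estimate for Tyler's equation (Lemma 8) and an exponential thin-shell bound (Proposition 9).

Several ideas are borrowed. The map $H$ and radius-dependent weights appear in Couillet–Pascal–Silverstein, and the monotonicity argument goes back to Yates. The resolvent martingale is the Bai–Silverstein method, and the bias calculation resembles that of Dereziński–Liao–Dobriban–Mahoney. Lemma 6 uses the Koltchinskii–Mendelson method; related bounds are due to Yaskov and Chafaï–Tikhomirov. Perturbing Tyler's equation follows Zhang–Cheng–Singer, and using expansion is in the spirit of Franks–Moitra and Lau–Ramachandran.

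## 3. Preparations

In Sections 3–7 we take $\epsilon_*\le\epsilon\le c$ and prove Theorem 1 with error $C\epsilon$. Rescaling $\epsilon$ gives the statement. Since $1\le\sigma^2\le cp$ and $\gamma\le C$, both $p$ and $n$ may be assumed large. In (T), rescale $\Sigma$ so that $\tau=1$.

### The centre

The monotonicity of $u$, $\phi$ and $H(d)/d$ gives
$$\Big|\log\frac{u(d)}{u(d')}\Big|\le\Big|\log\frac d{d'}\Big|,\qquad \Big|\log\frac{D(r)}{d_*}\Big|\le|\log r|.\tag2$$

For $\lambda>0$, the function $\operatorname{tr}A(d)/p$ is continuous, strictly decreasing, and at most $C/H(d)$. For small $d$ we have $H(d)\le Cd$. The function is then at least $c/d$ in (MR). By Jensen's inequality, it is at least $(1+\lambda)/(1+\lambda H(d)/\delta)$ in (TR). It therefore exceeds 1 for $d\le c$. So $d_*$ exists uniquely, and $c\le d_*\le H_*\le C$.

In all cases, then, $d_*,H_*,w_*$ and $m_*:=d_*/H_*$ lie in $[c,C]$, and $\|A_*\|\le(1+\lambda)/\phi(d_*)\le C$. Put
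$$\Lambda=\lambda\Sigma^{-1}/w_*,\qquad G=(m_*I+\Lambda)^{-1}.$$
If $\lambda>0$, then $\Lambda\succeq cI$. The definitions and $\operatorname{tr}A_*=p$ give
$$\frac{1+\lambda}{w_*}G=H_*A_*,\qquad m_*+\frac{m_*}n\operatorname{tr}G=1.\tag3$$

### The reweighted sample

Choose $t_0\le1/4$. In (M), take it small enough that $[(1-2t_0)d_*,(1+2t_0)d_*]$ lies in the neighbourhood where $\phi$ has a Lipschitz inverse. Define
$$z=\sqrt\rho\,Y,\qquad \rho=\begin{cases}u(D(r))/w_*,&\omega\le t_0,\\0,&\text{otherwise},\end{cases}\qquad\Gamma=\mathbb Ezz^\top.$$
By (2), we have $\rho\le4/3$, $|\rho-1|\le C\omega$ and $|\rho-1||Y|^2\le Cp\omega$. Thus $z$ inherits the marginal moment bounds of $Y$. By Cauchy–Schwarz and (V),
$$|z|^2\le2p,\qquad\|\Gamma-I\|\le C\|\omega\|_{L^2}\le\tfrac12,\qquad\operatorname{Var}(z^\top Az)\le C\sigma^2p\|A\|^2.\tag4$$

Let $z_i$ correspond to $y_i$. For $J\subset[n]$, write $S_J=n^{-1}\sum_{j\in J}z_jz_j^\top$. Put $S=S_{[n]}$ and $S_{-i}=S_{[n]\setminus\{i\}}$.

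**Lemma 4.** Let $(X_j)$ be at most $n$ martingale differences such that, almost surely,
$$(\mathbb E_{j-1}|X_j|^k)^{1/k}\le C\sup_{|v|=1}\|\langle Y,v\rangle\|_{L^{2k}}^2\qquad(k\ge1).$$
Then $\mathbb P(|\sum_jX_j|>n\epsilon)\le C\pi(\epsilon)$ for $n^{-1/2}\le\epsilon\le1$.

*Proof.* Fuk's inequality (1973) states that if $\mathbb E_{j-1}|X_j|^k\le1$ for a fixed $k\ge2$, then
$$\mathbb P\Big(\Big|\sum X_j\Big|>t\Big)\le C_knt^{-k}+2e^{-c_kt^2/n}.$$
Taking $k=q/2$ settles (P$_q$).

Under (E$_\alpha$), put $\beta=\alpha/2$ and rescale by a constant so that $\mathbb E_{j-1}e^{|X_j|^\beta}\le2$. Let $X_j'=\min(X_j,t)$. For $0\le\theta\le t^{\beta-1}/2$ we have $\theta(X_j')_+\le|X_j|^\beta/2$. Since $\mathbb E_{j-1}X'_j\le0$ and $e^x\le1+x+x^2e^{x_+}$, it follows that $\mathbb E_{j-1}e^{\theta X_j'}\le e^{C\theta^2}$. Chernoff's bound gives
$$\mathbb P\Big(\sum X_j>t\Big)\le e^{-c\min(t^2/n,\,t^\beta)}+2ne^{-t^\beta}.$$
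For $t\ge c\sqrt n$ the last term is at most $Ce^{-t^\beta/2}$. Apply the same argument to $-X_j$. ∎

## 4. Invertibility without anti-concentration

**Lemma 5.** Let $\lambda=0$ and $0<\eta\le1/4$. There are $a_\eta,c_\eta>0$ such that the following holds when $\sigma^2\le c_\eta p$. For each fixed $J$ with $|J|\ge\eta n$, with probability at least $1-e^{-2n}$, the matrix $S_J$ has at least $\min(|J|,p)-\eta p$ eigenvalues that are at least $a_\eta$.

*Proof.* Put $\theta=\eta/3$, $k=\min(|J|,\lceil(1-\theta)p\rceil)$ and $N=\lfloor|J|/k\rfloor$. Choose disjoint blocks $J_1,\dots,J_N\subset J$ of size $k$. Then $Np\ge Nk\ge\eta n/2$.

For $j$ in a block, let $\Pi_j$ project onto the orthogonal complement of the earlier vectors in that block. Its rank is at least $\theta p$. Call $j$ *bad* if $z_j^\top\Pi_jz_j<\theta p/4$.

By (4) and Chebyshev's inequality, $j$ is bad with conditional probability at most $\beta=C\sigma^2/(\theta^2p)$, given the earlier samples. The probability of at least $\theta Np$ bad indices is therefore at most $2^n\beta^{\theta\eta n/2}$. This is at most $e^{-2n}$ when $c_\eta$ is small.

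Suppose there are fewer bad indices, and let $s>1$. Concavity of $\log\det$ and the matrix determinant lemma give
$$\begin{aligned}\log\det(I+sS_J)&\ge\frac1N\sum_b\log\det(I+sNS_{J_b})\\&\ge\frac1N\sum_b\sum_{j\in J_b}\log\Big(1+\frac{sN}nz_j^\top\Pi_jz_j\Big)\\&\ge(k-\theta p)\log s-p\log\frac8{\theta\eta}.\end{aligned}$$
The second line uses that, for $M\succeq0$, the matrix $(I+M)^{-1}$ dominates the projection onto $\ker M$.

If exactly $\ell$ eigenvalues of $S_J$ are at least $1/s$, then $\operatorname{tr}S_J\le2p$ gives $\log\det(I+sS_J)\le\ell\log s+3p$. For large $s=s(\eta)$ we conclude that $\ell\ge k-2\theta p\ge\min(|J|,p)-\eta p$. ∎

**Lemma 6.** There are constants $a>0$ and $\kappa\in(0,\delta/2]$ such that, with probability at least $1-2e^{-cn}$,
$$S_{J^c}+\Lambda\succeq aI\quad\text{for all }|J|\le\kappa n.\tag5$$

*Proof.* This is immediate if $\lambda>0$, so let $\lambda=0$. Fix $J$ with $|J|\le\delta n/2$. Split $J^c=J_1\sqcup J_2$ with $|J_2|=N=\lfloor\delta n/4\rfloor$. Then $|J_1|\ge\max(p,n/4)$.

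Let $E$ be the span of the eigenvectors of $S_{J_1}$ with eigenvalue below $a_\eta$. By Lemma 5, $\dim E\le\eta p$ with probability at least $1-e^{-2n}$. Condition on such samples in $J_1$. Unit vectors outside
$$T=\{v:|v|=1,\ \operatorname{dist}(v,E)^2\le\eta\}$$
satisfy $v^\top S_{J_1}v\ge\eta a_\eta$.

Let $\psi(x)=\min(|x|,1)$. By Paley–Zygmund, (4) and the fourth moment bound, $\mathbb E\psi(\langle z,v\rangle)\ge b$ for all unit $v$, where $b>0$ does not depend on $\eta$. Put $g=\sum_{j\in J_2}\varepsilon_jz_j$, with independent random signs. Symmetrization and contraction give
$$\mathbb E\sup_{v\in T}\Big[\mathbb E\psi(\langle z,v\rangle)-\frac1N\sum_{j\in J_2}\psi(\langle z_j,v\rangle)\Big]\le\frac2N\mathbb E\big(|\Pi_Eg|+\sqrt\eta\,|g|\big)\le4\sqrt{\frac{2\eta p}N}.$$
Choose the constant $\eta$ to make this at most $b/4$.

By the bounded differences inequality, with probability at least $1-e^{-Nb^2/8}$, every $v\in T$ has $N^{-1}\sum_{j\in J_2}|\langle z_j,v\rangle|\ge b/2$. Hence $v^\top S_{J_2}v\ge Nb^2/(4n)\ge c$.

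This proves the bound for a fixed $J$, with constants independent of $\kappa$. For small $\kappa$, a union bound over at most $(e/\kappa)^{\kappa n}$ sets finishes the proof. ∎

## 5. An approximate solution

**Lemma 7.** With probability at least $1-Cn\pi(\epsilon)$, (5) holds and
$$\big|y_i^\top\big[(S_{-i}+\Lambda)^{-1}-G\big]y_i\big|\le C\epsilon|y_i|^2\quad\text{for all }i.\tag6$$

*Proof.* Let $R=(S+\Lambda+I/n)^{-1}$. Define $R_i$ and $R_{ij}$ by deleting the indicated samples. These matrices have norm at most $n$ always, and at most $1/a$ on (5). Their norms therefore have bounded fourth moments.

*Fluctuations.* Fix a unit vector $v$, and let $\mathbb E_j$ condition on $z_1,\dots,z_j$. For $j<n$, the Sherman–Morrison formula gives
$$0\le\Delta_j:=v^\top(R_{nj}-R_n)v\le\min\{n,\ n^{-1}\langle z_j,R_{nj}v\rangle^2\}.$$
Since $R_{nj}$ does not involve $z_j$,
$$v^\top(R_n-\mathbb ER_n)v=-\sum_{j<n}(\mathbb E_j-\mathbb E_{j-1})\Delta_j.$$
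In particular, $\operatorname{Var}(v^\top R_nv)\le\sum_j\mathbb E\Delta_j^2\le C/n$.

Let $\chi_j=\mathbf 1\{\|R_{nj}\|\le1/a\}$. By Jensen's inequality and integration over $z_j$, the differences $n(\mathbb E_j-\mathbb E_{j-1})(\chi_j\Delta_j)$ satisfy the hypothesis of Lemma 4. The terms containing $1-\chi_j$ have total $L^1$ norm at most $4n^2e^{-cn}$. Lemma 4 and Markov's inequality give
$$\mathbb P\big(|v^\top(R_n-\mathbb ER_n)v|>2\epsilon\big)\le C\pi(\epsilon).\tag7$$

*Bias.* Put $\xi=z_n^\top R_nz_n/n$ and $m=(1+\mathbb E\xi)^{-1}\in[c,1]$. By (4), and the variance bound above applied in an eigenbasis of $\Gamma$,
$$\operatorname{Var}\xi\le\frac{C\sigma^2p}{n^2}+\operatorname{Var}\Big(\frac{\operatorname{tr}\Gamma R_n}n\Big)\le C\epsilon_*^2.$$
Exchangeability and Sherman–Morrison give
$$\mathbb E[RS]=\mathbb E\frac{R_nz_nz_n^\top}{1+\xi}=m\,\mathbb E[R_n]\Gamma+O(\epsilon_*)$$
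in operator norm. Indeed, tested on unit vectors $v,v'$, the error is at most
$$\|\langle R_nv,z_n\rangle\|_{L^4}\,\|\langle z_n,v'\rangle\|_{L^4}\,\|\xi-\mathbb E\xi\|_{L^2}.$$

We also have $\|\Gamma-I\|\le C\epsilon_*$ and $0\preceq\mathbb E(R_n-R)\preceq n^{-1}\mathbb E[R_n\Gamma R_n]\preceq CI/n$. Taking expectations in $I=R(S+\Lambda+I/n)$ therefore yields $I=\mathbb E[R](mI+\Lambda)+O(\epsilon_*)$. Thus
$$\mathbb ER_n=(mI+\Lambda)^{-1}+O(\epsilon_*).$$
Substituting this into $1-m=m\,\mathbb E\xi=\frac mn\operatorname{tr}(\Gamma\,\mathbb ER_n)$ gives
$$m+\frac mn\operatorname{tr}(mI+\Lambda)^{-1}=1+O(\epsilon_*).$$
The left side has derivative at least 1 in $m$, and by (3) it equals 1 at $m_*$. Hence $|m-m_*|\le C\epsilon_*$ and $\|\mathbb ER_n-G\|\le C\epsilon_*$.

*Conclusion.* Condition on $y_i$, which is independent of $R_i$, and apply (7) in its direction. Take a union bound over $i$. On (5), $\|R_i-(S_{-i}+\Lambda)^{-1}\|\le1/(na^2)$, which gives (6). ∎

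From now on, work on the event that (5) and (6) hold and all $\omega_i\le t_0$. Solutions of (1) correspond, through $w_i=u(d_i)$, to positive fixed points of
$$h_i(d)=\frac{1+\lambda}p\,y_i^\top\Big(\frac1n\sum_ju(d_j)y_jy_j^\top+\lambda\Sigma^{-1}\Big)^{-1}y_i.$$
Let $\mathbf D$ have entries $D_i=D(r_i)$. By (3) and (6),
$$b_i:=\frac{1+\lambda}{w_*p}\,y_i^\top(S_{-i}+\Lambda)^{-1}y_i=H(D_i)(1+O(\epsilon)).$$
Sherman–Morrison and the definition of $H$ give, respectively,
$$\frac1{h_i(\mathbf D)}=\frac1{b_i}+\frac{\gamma u(D_i)}{1+\lambda},\qquad\frac1{D_i}=\frac1{H(D_i)}+\frac{\gamma u(D_i)}{1+\lambda}.$$
Therefore
$$h_i(\mathbf D)=D_i(1+O(\epsilon))\quad\text{for all }i.\tag8$$

## 6. Proof of Theorem 1 for (M), (MR) and (TR)

We claim that for small $s\ge0$, coordinatewise,
$$h(e^s\mathbf D)\le e^{(1-c)s}h(\mathbf D),\qquad h(e^{-s}\mathbf D)\ge e^{-(1-c)s}h(\mathbf D).\tag9$$

In (M), the assumption on $\phi$ gives $u(e^sD_j)\ge e^{-(1-c)s}u(D_j)$ and $u(e^{-s}D_j)\le e^{(1-c)s}u(D_j)$. These imply (9).

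For $\lambda>0$, put $M_s=S+e^s\Lambda$ and $k_i(s)=\frac{1+\lambda}{w_*p}y_i^\top M_s^{-1}y_i$. By (2),
$$h_i(e^s\mathbf D)\le e^sk_i(s),\qquad h_i(e^{-s}\mathbf D)\ge e^{-s}k_i(-s).$$
For $|s|\le1$, the bound $\Lambda\succeq cI$ and Cauchy–Schwarz give
$$-k_i'(s)\ge\frac cp|M_s^{-1}y_i|^2\ge\frac{c\,(y_i^\top M_s^{-1}y_i)^2}{p|y_i|^2}\ge c\,k_i(s)^2.$$
Thus $(1/k_i)'\ge c$. Since $k_i(0)=h_i(\mathbf D)\ge c$, integration proves (9).

The map $h$ is continuous and order preserving. By (8) and (9), it maps the box $[e^{-s}\mathbf D,e^s\mathbf D]$ into itself when $s=C\epsilon$. Brouwer's theorem gives a fixed point $d$ in this box, and (2) gives the claimed estimate for the weights.

For uniqueness, note that $h(td)<th(d)$ for $t>1$, and $h(td)>th(d)$ for $0<t<1$. Strictness comes from the regularization when $\lambda>0$. In (M), it comes from the strict increase of $\phi$ near each $d_j$.

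Let $d'$ be another fixed point. If $t=\max_id_i'/d_i>1$, then at a maximizing index $d_i'\le h_i(td)<td_i$, a contradiction. Similarly $\min_id_i'/d_i\ge1$. Hence $d'=d$. ∎

## 7. Proof of Theorem 1 for (T)

Here $h$ is homogeneous, so (9) is unavailable. On our event, $z_i=y_i/\sqrt{r_i}$ and $|z_i|^2=p$. Set
$$f_i=n^{-1/2}S^{-1/2}z_i,\qquad P_{ij}=\langle f_i,f_j\rangle,\qquad W_{ij}=P_{ij}^2/\gamma,\qquad (Lx)_i=\sum_jW_{ij}(x_i-x_j).$$
Then $\sum_if_if_i^\top=I$, the matrix $P$ is a projection of rank $p$, and $\sum_{i,j}W_{ij}=n$. By (8), $P_{ii}=\gamma(1+O(\epsilon))$.

We also impose the conclusion of Lemma 5, with $\eta=\kappa/6$, for all $|J|\ge\kappa n$. This costs probability at most $2^ne^{-2n}$.

**Lemma 8.** There is a constant $B$ such that $\max_ix_i-\min_ix_i\le B\|Lx\|_\infty$ for every $x\in\mathbb R^n$.

*Proof.* *Every row has mass outside every small set.* If $|J|\le\kappa n$, then (5) and Cauchy–Schwarz give
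$$\sum_{j\notin J}W_{ij}=\frac1pz_i^\top S^{-1}S_{J^c}S^{-1}z_i\ge\frac ap|S^{-1}z_i|^2\ge a\Big(\frac{P_{ii}}\gamma\Big)^2\ge\frac a4.\tag{10}$$

*Every balanced cut is large.* Suppose $|J|,|J^c|\ge\kappa n$. We have
$$\sum_{i\in J,\,j\notin J}P_{ij}^2=\big\|S_J^{1/2}S^{-1}S_{J^c}^{1/2}\big\|_F^2.$$
The factor $S_J^{1/2}$ is bounded below by $\sqrt{a_\eta}$ on a subspace of codimension at most $(p-|J|)_++\eta p$. The same holds with $J^c$ in place of $J$. Since $\operatorname{tr}S=p$, the factor $S^{-1}$ is bounded below by $\eta$ on a subspace of codimension at most $\eta p$.

Intersecting preimages of these subspaces, we find that the product is bounded below by $\eta a_\eta$ on a subspace of dimension at least
$$p-(p-|J|)_+-(p-|J^c|)_+-3\eta p\ \ge\ \min\{p,|J|,|J^c|,n-p\}-3\eta p\ \ge\ \kappa p/2.$$
Consequently,
$$\sum_{i\in J,\,j\notin J}W_{ij}\ge cn.\tag{11}$$

*Combining the two bounds.* Relabel so that $x_1\ge\dots\ge x_n$. Put $k=\lfloor\kappa n\rfloor$, $\Omega=x_1-x_n$ and $\ell=\|Lx\|_\infty$. Applying (10) in rows $1$ and $n$ gives
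$$x_1-x_{k+1}\le4\ell/a,\qquad x_{n-k}-x_n\le4\ell/a.$$
Apply (11) to the sets $\{1,\dots,j\}$ for $k<j<n-k$, multiply by $x_j-x_{j+1}$, and sum. With Cauchy–Schwarz, this gives
$$cn(x_{k+1}-x_{n-k})\le\sum_{i<j}W_{ij}(x_i-x_j)\le\sqrt{n\,x^\top Lx}\le n\sqrt{\Omega\ell}.$$
The last step uses $x^\top Lx=\sum_i(x_i-x_n)(Lx)_i$. Thus $\Omega\le8\ell/a+C\sqrt{\Omega\ell}$, which implies $\Omega\le B\ell$. ∎

In particular, $L$ is invertible on $\mathbf 1^\perp$, and its inverse there has $\ell_\infty$ operator norm at most $B$.

**Existence.** Writing $w_ir_i=e^{t_i}$, Tyler's equation becomes $F(t)=0$, where
$$F_i(t)=\gamma^{-1}e^{t_i}f_i^\top\Big(\sum_je^{t_j}f_jf_j^\top\Big)^{-1}f_i-1.$$
The map $F$ takes values in $\mathbf 1^\perp$ and is unchanged when a constant is added to $t$. Also $\|F(0)\|_\infty\le C_1\epsilon$.

For every vector $s$ we have $\|\sum_js_jf_jf_j^\top\|\le\|s\|_\infty$. So for $\|t\|_\infty\le1/4$, the inverse matrix above equals $I-\sum_jt_jf_jf_j^\top+O(\|t\|_\infty^2)$. Since $\sum_jP_{ij}^2=P_{ii}\le2\gamma$,
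$$\|F(t)-F(0)-Lt\|_\infty\le C\|t\|_\infty^2.$$
For small $\epsilon$, the continuous map $t\mapsto-L^{-1}(F(t)-Lt)$ therefore preserves the set
$$\{t\perp\mathbf 1:\|t\|_\infty\le2BC_1\epsilon\}.$$
Brouwer's theorem gives a zero $t$ of $F$ in this set.

**Uniqueness.** The map $F$ is the gradient of
$$\Theta(t)=\gamma^{-1}\log\det\Big(\sum_je^{t_j}f_jf_j^\top\Big)-\sum_jt_j.$$
By Cauchy–Binet, the determinant is $\sum_{|J|=p}c_J\exp(\sum_{j\in J}t_j)$ with $c_J\ge0$. Hence $\gamma\,x^\top\nabla^2\Theta(t)x$ is the variance of $\sum_{j\in J}x_j$ under a law whose support does not depend on $t$.

At $t=0$ this variance is $\gamma x^\top Lx$, which is positive for nonconstant $x$. It is therefore positive for all $t$. So $\Theta$ is strictly convex on $\mathbf 1^\perp$, and the solution is unique up to scale.

**Normalization.** We have $w_ir_i=be^{t_i}$, where $\operatorname{tr}\hat\Sigma=p$ requires
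$$b^{-1}=\frac1n\sum_ie^{t_i}\,\frac{z_i^\top\Sigma z_i}p.$$
Since $\tau=1$, the variable $z^\top\Sigma z/p$ is a convex combination of squared unit marginals. Its mean is $1+O(\epsilon_*)$ by (4). Lemma 4 gives $b=1+O(\epsilon)$ outside an event of probability $C\pi(\epsilon)$. This completes the proof of Theorem 1. ∎

## 8. Removing the KLS factor

We use three known theorems. In the first two, $Y$ is centred, isotropic and log-concave in $\mathbb R^p$.

**Thin shell** (Klartag–Lehec, *Thin-shell bounds via parallel coupling*, arXiv, 2025). We have $\operatorname{Var}|Y|^2\le Cp$.

**Lipschitz concentration** (Lee–Vempala, *Eldan's stochastic localization and the KLS conjecture*, Ann. of Math., 2024). For every 1-Lipschitz $g$,
$$\mathbb P(|g(Y)-\mathbb Eg(Y)|>t)\le2e^{-ct^2/(t+\sqrt p)}.$$
In particular, $\|g(Y)-\mathbb Eg(Y)\|_{L^{2k}}^2\le C(k\sqrt p+k^2)$.

**Needle decomposition** (Klartag, *Needle decompositions in Riemannian geometry*, Mem. AMS, 2017). Let the probability measure $\mu$ have a smooth positive log-concave density. Suppose $\int f\,d\mu=0$ and $\int|f|(1+|x|)\,d\mu<\infty$. Then there are a 1-Lipschitz function $g$ and a disintegration $\mu=\int\mu_\theta\,d\nu(\theta)$ into probability measures such that, for almost every $\theta$:

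- $\int f\,d\mu_\theta=0$;
- $\mu_\theta$ is a point mass, or is log-concave on an interval of a line on which $g$ is an arclength parameter.

Localization is a classical tool for polynomial inequalities (Bobkov; Carbery–Wright; Nazarov–Sodin–Volberg), and controlling needles through $g$ is Klartag's idea. The point below is to apply the one-dimensional moment inequality only to the affine part of the polynomial.

**Proposition 9.** Under [LC], for symmetric $A$ and $k\ge2$,
$$\|Y^\top AY-\operatorname{tr}A\|_{L^k}\le C\|A\|(k\sqrt p+k^2).$$
Consequently, for $0<\epsilon\le1$,
$$\mathbb P\big(|Y^\top AY-\operatorname{tr}A|>\epsilon p\|A\|\big)\le Ce^{-c\sqrt p\,\epsilon}.$$

*Proof.* First take $A=I$. By adding a small independent Gaussian, rescaling, and passing to the limit in $L^k$, we may assume that the law $\mu$ of $Y$ has a smooth positive density.

Put $Q(x)=|x|^2-p$ and $V=\int Q^2d\mu\le Cp$. Decompose $\mu$ using $f=Q^2-V$. Almost every needle then satisfies $\|Q\|_{L^2(\mu_\theta)}=\sqrt V$.

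On a needle, let $s=g-\int g\,d\mu_\theta$ and $\ell^2=\int s^2d\mu_\theta$. Since $s$ is an arclength parameter,
$$Q=s^2+a_\theta(s)\quad\text{with }a_\theta\text{ affine}.$$

We claim that $\ell^2\le C\sqrt V$. This is trivial for a point mass. Otherwise, the log-concave density of $s$ is at most $1/\ell$. A monic quadratic has modulus at most $h$ only within distance $\sqrt h$ of one of its complex roots, hence on a set of length at most $4\sqrt h$. Taking $h=\ell^2/64$ gives $\mu_\theta(|Q|>h)\ge1/2$. Thus $V\ge h^2/2$, proving the claim.

Borell's inequality says that $\|a\|_{L^k}\le Ck\|a\|_{L^2}$ for affine functions under a log-concave measure. Applying it first to $s$ and then to $a_\theta$ gives
$$\|a_\theta\|_{L^k(\mu_\theta)}\le Ck\big(\sqrt V+C\ell^2\big)\le Ck\sqrt V.$$
Under the joint law of the needle and the point, Jensen's inequality gives $\|s\|_{L^{2k}}\le2\|g-\mathbb Eg\|_{L^{2k}(\mu)}$. Hence
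$$\|Q\|_{L^k(\mu)}\le Ck\sqrt V+4\|g-\mathbb Eg\|_{L^{2k}(\mu)}^2\le C(k\sqrt p+k^2).$$

Orthogonal projections of $Y$ are isotropic and log-concave in their ranges, so the bound holds when $A$ is a projection. Every symmetric contraction is a difference of two convex combinations of projections, which gives the general case.

For the tail bound, use Markov's inequality with $k=c\epsilon\sqrt p$. If this value is below 2, the tail bound is trivial. ∎

### Proof of Theorem 2

Under [SG] (Rudelson–Vershynin, 2013) and [CCP] (Adamczak, 2015), the Hanson–Wright inequality holds:
$$\mathbb P(|Y^\top AY-\operatorname{tr}A|>t)\le2\exp\big(-c\min\{t^2/\|A\|_F^2,\ t/\|A\|\}\big).$$
These classes therefore satisfy (V) with $\sigma\le C$, and $\mathbb P(\omega>\epsilon)\le Ce^{-cp\epsilon^2}$. They also satisfy (E$_2$).

Under [LC], Borell's inequality gives (E$_1$). Proposition 9 gives $\sigma\le C$ and $\mathbb P(\omega>\epsilon)\le Ce^{-c\sqrt p\epsilon}$.

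For (a) and (b), adjusting constants reduces the claims to large $p$ and $C/\sqrt p\le\epsilon\le c$. Apply Theorem 1 with $\epsilon/4$. By (2),
$$\mathbb P(\mathcal E_\epsilon^c)\le Cn\pi(\epsilon/4)+2n\mathbb P(\omega>\epsilon/4).$$
Since $n\ge cp$, this proves (a). It also proves (b), because $\min(n\epsilon^2,\sqrt{n\epsilon})\ge c\sqrt p\,\epsilon$ in this range.

The first claim of (c) is Theorem 1 with $\epsilon=C\sqrt{\log n/n}$. On its event, in (T) with $\tau=1$,
$$(1-\epsilon)S\preceq\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}\preceq(1+\epsilon)S.$$
For fixed $v$, Lemma 4 and (4) give $|v^\top Sv-|v|^2|\le C\epsilon|v|^2$ outside an event of probability $C\pi(\epsilon)$. Apply this to all vectors $v=\Sigma^{1/2}(e_k\pm e_l)$, which satisfy $|v|^2\le4\max_k\Sigma_{kk}$. A union bound and polarization finish the proof. ∎

Part (c) does not need the 2025 thin-shell theorem. Klartag's 2023 bound gives $V\le Cp\log(p+1)$, and the same proof then yields the same rate.

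## 9. Proof of Theorem 3

For Gaussian data, Tyler's estimator exists uniquely almost surely (Kent–Tyler, 1988). The quantities $w_ir_i$ depend only on the directions $y_j/|y_j|$.

**(a)** Given the directions, the $r_i$ are independent with law $\chi_p^2/p$. The condition $|\tau w_i-1|\le\epsilon$ confines $r_i$ to an interval whose endpoints have ratio $(1+\epsilon)/(1-\epsilon)$. Such an interval misses either $(0,1-\epsilon)$ or $(1+\epsilon,\infty)$.

By Stirling's formula, the density of $r_i$ is at least $c\sqrt p\,e^{-Cp(x-1)^2}$ on $[1/2,3/2]$. Each of the two sets therefore has probability at least $ce^{-Cp\epsilon^2}$. Thus $\mathbb P(\mathcal E_\epsilon)\le(1-ce^{-Cp\epsilon^2})^n$, which proves (a).

**(b)** We may replace $y_i$ by $z_i=\sqrt p\,g_i/|g_i|$, with $g_i$ standard Gaussian. Suppose $\max_i|\tau w_ir_i-1|\le\epsilon$ with $\epsilon$ small. Tyler's equation then gives $P_{ii}=\gamma(1+O(\epsilon))$, so
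$$b_i=\frac1pz_i^\top S_{-i}^{-1}z_i=\frac{P_{ii}}{\gamma(1-P_{ii})}=\frac1{1-\gamma}+O(\epsilon).$$
It suffices to show that $\max_ib_i-\min_ib_i\ge c\sqrt{\log n/n}$ with probability tending to one.

Let $k=\lfloor n^{1/5}\rfloor$, $M=S_{\{k+1,\dots,n\}}$ and $U=M^{-1}-(\operatorname{tr}M^{-1}/p)I$. By Lemma 6 and the nondegeneracy of the Marchenko–Pastur limit, with probability tending to one,
$$\|M^{-1}\|\le C,\qquad\|U\|_F^2\ge cp.$$
Condition on such an $M$.

For $E\succeq0$ we have $M^{-1}\succeq(M+E)^{-1}\succeq M^{-1}-M^{-1}EM^{-1}$. Hence, for $i\le k$,
$$0\le\frac1pz_i^\top M^{-1}z_i-b_i\le\frac1{np}\sum_{j\le k,\,j\ne i}(z_i^\top M^{-1}z_j)^2.$$
The sum of the right sides has expectation at most $Ck^2/n=o(n^{-1/2})$. So, uniformly in $i\le k$,
$$b_i=\frac{\operatorname{tr}M^{-1}}p+\frac{g_i^\top Ug_i}{|g_i|^2}+o_{\mathbb P}(n^{-1/2}).$$

The variables $g_i^\top Ug_i/(\sqrt2\|U\|_F)$, for $i\le k$, are conditionally independent. By Berry–Esseen, their laws are within $C/\sqrt p$ of the standard normal in Kolmogorov distance. For large $n$, each therefore exceeds $\frac12\sqrt{\log n}$ with probability at least $n^{-1/6}$. The same holds for falling below $-\frac12\sqrt{\log n}$.

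Since $kn^{-1/6}\to\infty$, both events occur for some indices with probability tending to one. Also $\max_i|g_i|^2\le2p$ with probability tending to one. The required lower bound on $\max_ib_i-\min_ib_i$ follows. ∎
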